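\documentclass[aps,amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\begin{document}

\title{Living with ghosts in local Lorentz invariant theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a four dimensional theory with ghosts can have a long lived
vacuum even if its interactions are strictly local, as well as Lorentz
invariant. The ghost is accompanied by finitely many partner fields, all of
positive norm, and matter couples to one linear combination of them. The
initial state agrees with the usual vacuum below a momentum $\Lambda$ and is
squeezed above it. The vacuum decay rate is then finite. For a coupling linear
in the ghost which acts for a time $T$, the rate is at most of order $T^2$, and
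we prove that no homogeneous state can improve on this power when the ghost
mass lies in the matter continuum. Without partners, the rate for such a
coupling is infinite in every homogeneous state. Finiteness extends to any
prescribed order of perturbation theory, given enough partners. For a class of
nonlinear interactions we bound particle production non-perturbatively, at all
times and all couplings.
\end{abstract}

\maketitle

\section{Introduction}

A ghost, by which we mean a field whose quanta have positive norm and negative
energy, is usually regarded as fatal to a relativistic theory. Ghosts and
ordinary particles can appear together out of the vacuum, and every such event
can be boosted into another one. The rate per unit volume therefore contains
the factor \cite{Carroll,Cline,Sundrum}
\beq
\int \frac{d^3{\bf P}}{\sqrt{{\bf P}^2+s}}=\infty ,
\label{boost}
\eeq
where ${\bf P}$ and $\sqrt s$ are the total momentum and the invariant mass of
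the ordinary particles.

There are reasons to look for a way around this. Ghosts have been invoked as
dark energy \cite{Caldwell} and as a means of cancelling the vacuum energy
\cite{Sundrum}. Moreover, interacting ghosts are now known to be harmless in
some mechanical systems, both classical \cite{DMV} and quantum
\cite{Deffayet}, and in some classical field theories with small initial data
\cite{Held}. These results do not address the divergence (\ref{boost}).

One remedy is to put a Lorentz violating cutoff into the dynamics
\cite{Cline,Sundrum}. Garriga and Vilenkin \cite{GV} proposed instead to keep
the dynamics invariant, and to let the symmetry be broken only by the
hypersurface $\Sigma$ on which the vacuum was created. Working to lowest order,
they found that this suffices for local interactions in two dimensions. In four
dimensions they needed non-local vertices, soft above a scale $\mu$. The boosts
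are then cut off at $|{\bf P}|\sim\mu^2T$, where $T$ is the age of the vacuum,
and the rate grows as $T^2$. Such vertices violate causality, and it had to be
assumed that they belong to a consistent theory.

The need for non-locality has been accepted since then (see e.g.
\cite{Sbisa}). Gross et al.\ \cite{Gross} left open whether the divergence
survives beyond perturbation theory. Recently Strumia \cite{Strumia} argued
that ordinary particles also decay at an infinite rate, and concluded that
negative energy quantization is not viable in local relativistic field theory.
Golovnev \cite{Golovnev} suggested that one should give up Fock space, but did
not construct an alternative.

Here we shall show that locality can be kept. The calculations which give an
infinite rate assume that the ghost starts out in its Fock vacuum at
arbitrarily high momenta. But a ghost has no ground state, and its state on
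$\Sigma$ is part of the initial conditions. We shall see that this freedom is
useless for a single ghost, and that it is sufficient once the ghost has
partners.

The mechanism can be understood heuristically as follows. Let matter couple to
$Q=\psi_0+\psi_1$, where $\psi_0$ is a ghost and $\psi_1$ is an ordinary field.
If their masses are equal, the two commutators cancel, and $Q$ commutes with
itself at all times. The uncertainty principle then allows its fluctuations to
be as small as we like. If the squared masses differ by $\mu^2$, modes of
momentum $k$ drift out of phase in a time of order $k/\mu^2$. Hence the modes
with
\beq
k\gg \Lambda=\mu^2T
\label{Pmax}
\eeq
can still be kept quiet for a time $T$, and it is just these modes that make
(\ref{boost}) diverge. With $n$ partners we shall suppress their variance by
$(\Lambda/k)^n$. The cutoff of Ref.~\cite{GV} thus reappears in a causal
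theory.

The ingredients are borrowed. The partners are those of Pauli and Villars
\cite{PV}, or equivalently the components of a Pais-Uhlenbeck field \cite{PU},
here treated as physical fields of positive norm. The use of a negative mass
oscillator to evade quantum noise is known from measurement theory; see Tsang
and Caves \cite{TC}. Building a state from the positive and negative parts of
a commutator is familiar from the Sorkin-Johnston prescription \cite{SJ}. What
we add is an explicit state and the resulting bounds on vacuum decay.

We construct the state in Section II. In Section III we show that the decay
rate is finite for local vertices, including the four leg vertex that was found
to diverge in \cite{GV}. In Section IV we derive a lower bound valid for all
homogeneous states, which shows that partners are necessary and that the $T^2$
law is optimal. Section V deals with higher orders, and Section VI with a model
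that can be controlled at finite coupling. Section VII discusses the results
and their limitations, the main one being that gravity is not included.

\section{Partners and initial state}

We work in four dimensional Minkowski space, with signature $(+,-,-,-)$.
Consider $n+1$ real scalar fields with
\beq
{\cal L}_0=\frac12\sum_{j=0}^n\sigma_j
\left[(\partial\psi_j)^2-m_j^2\psi_j^2\right],\qquad
\sigma_j=(-1)^{j+1},\qquad m_j^2=m_0^2+j\mu^2 ,
\label{L0}
\eeq
where $0\le m_0\le\mu$. The lightest field $\psi_0$ is a ghost, and its
partners are alternately ordinary fields and ghosts. All interactions will
involve these fields only through
\beq
Q=\sum_{j=0}^n c_j\psi_j,\qquad c_j^2=\binom nj .
\label{Q}
\eeq
Exchange of $Q$ is described by the form factor
\beq
G(q^2)=\sum_j\frac{\sigma_jc_j^2}{m_j^2-q^2}
=-\frac{1}{m_0^2-q^2}\prod_{j=1}^n\frac{j\mu^2}{m_j^2-q^2},
\label{G}
\eeq
which is that of a single ghost for $|q^2-m_0^2|\ll\mu^2$ and is soft at large
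$q^2$.

To specify the state, choose a momentum $\Lambda\ge\mu$ in the rest frame of
$\Sigma=\{t=0\}$. With $k=|\bk|$, define
\beq
\epsilon=\min(1,\Lambda/k),\qquad
\omega_y=(k^2+m_0^2+y\mu^2)^{1/2},\qquad
f_y(t)=\frac{e^{-i\omega_yt}}{\sqrt{2\omega_y}},
\eeq
for real $y\ge0$. Let $R$ denote the shift $y\to y+1$, and let $u(k,t)$ be the
vector with components
\beq
u_l=2^{-n/2}\binom nl^{1/2}\epsilon^{\,n/2-l}
\left[(1-R)^l(1+R)^{n-l}f_y(t)\right]_{y=0},\qquad l=0,\dots,n .
\label{u}
\eeq
Let $J$ be the matrix which exchanges the components $l$ and $n-l$, and let
$\Pi_\pm=(1\pm J)/2$. We introduce standard oscillators,
$[A_l(\bk),A^\dagger_{l'}(\bk')]=\delta_{ll'}\delta^3(\bk-\bk')$, with vacuum
$\Omega_\Lambda$, and set
\beq
Q(t,\bx)=\int\frac{d^3\bk}{(2\pi)^{3/2}}
\left[e^{i\bk\bx}\,v(k,t)\cdot A(\bk)+{\rm h.c.}\right],\qquad
v=\Pi_-u+\Pi_+\bar u .
\label{modes}
\eeq
Here the bar denotes complex conjugation and the dot product is bilinear. The
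Hilbert space has a positive norm by construction.

We must check that (\ref{modes}) is a quantization of (\ref{L0}). Using primes
for quantities at a second time $t'$, the spatial Fourier transform of the two
point function is
\beq
W(k;t,t')=v\cdot\bar v'={\rm Re}\,(u\cdot\bar u')
-i\,{\rm Im}\,(u\cdot J\bar u').
\label{W}
\eeq
The powers of $\epsilon$ cancel in $u\cdot J\bar u'$. Since
$(1-R)(1+R')+(1+R)(1-R')=2(1-RR')$, the binomial theorem gives
\beq
u\cdot J\bar u'=\left[(1-RR')^nf_y(t)\bar f_{y'}(t')\right]_{y=y'=0}
=-\sum_j\sigma_jc_j^2\,f_j(t)\bar f_j(t').
\eeq
The commutator is determined by the imaginary part of (\ref{W}), so
\beq
[Q(t,\bx),Q(t',0)]=-i\sum_j\sigma_jc_j^2\int\frac{d^3\bk}{(2\pi)^3}\,
e^{i\bk\bx}\,\frac{\sin\omega_j(t-t')}{\omega_j}.
\label{comm}
\eeq
This is the canonical result. It is Lorentz invariant, independent of
$\Lambda$, and zero at spacelike separation. The individual fields are
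recovered as
\beq
c_j\psi_j=\prod_{i\ne j}\frac{\Box+m_i^2}{m_i^2-m_j^2}\;Q ,
\eeq
and by (\ref{modes}) and (\ref{comm}) they obey the field equations and
commutation relations that follow from (\ref{L0}).

For $k\le\Lambda$ we have $\epsilon=1$. The identity
$(1-R)(1-R')+(1+R)(1+R')=2(1+RR')$ then gives
$u\cdot\bar u'=\sum_jc_j^2f_j\bar f_j'$, so that
\beq
W(k;t,t')=\sum_j\frac{c_j^2}{2\omega_j}\,e^{-i\sigma_j\omega_j(t-t')}
\qquad(k\le\Lambda).
\label{Fock}
\eeq
Thus $\Omega_\Lambda$ is a homogeneous and isotropic Gaussian state which is
\emph{exactly} the usual vacuum for all modes with $k\le\Lambda$. In these
modes there are no particles, and the ghost quanta have negative energy.

Let us now estimate the modes with $k\ge\Lambda$. In what follows $C$ denotes
constants which may depend on $n$, on the other integers involved, and on the
switching function introduced below, but not on any dimensionful quantity. Put
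$\tau=\mu^2t/\Lambda$ and write $f_y=e^{-ikt}h_y$, where
\beq
h_y=(2\omega_y)^{-1/2}e^{-i\vartheta_y\tau},\qquad
\vartheta_y=\Lambda(\omega_y-k)/\mu^2 .
\eeq
For $0\le y\le n$ we have $0\le\vartheta_y\le(n+1)/2$. Each $y$ derivative of a
power of $\omega_y$ brings a factor of order
$\mu^2/\omega_y^2\le\epsilon$. Therefore, for $l\ge1$,
\beq
|\partial_y^l\vartheta_y|\le C\,\frac\Lambda k
\left(\frac{\mu^2}{k^2}\right)^{l-1}\le C\epsilon^l,\qquad
|\partial_y^l\omega_y^{-1/2}|\le C\epsilon^lk^{-1/2}.
\eeq
By the Leibniz and chain rules,
$|\partial_\tau^a\partial_y^lh_y|\le C\epsilon^l(1+|\tau|)^lk^{-1/2}$ for all
$a,l\ge0$. Now $(R-1)^lh_y$ is an average of $\partial_y^lh$ over the interval
$[y,y+l]$. The factor $\epsilon^l$ which it supplies cancels the
$\epsilon^{-l}$ in (\ref{u}), and we obtain
\beq
\left|\partial_t^a\left(e^{ikt}u\right)\right|\le
C\left(\frac{\mu^2}{\Lambda}\right)^a\frac{\epsilon^{n/2}\beta^n}{\sqrt k},
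\qquad \beta\equiv1+\frac{\mu^2|t|}{\Lambda}\qquad(k\ge\Lambda).
\label{envelope}
\eeq
For $k\le\Lambda$, $u$ is a combination of the $f_j$ with numerical
coefficients. Hence, for all $k$ and $t$,
\beq
|\partial_t^av|\le C\,(k+\mu)^a\,\epsilon^{n/2}\beta^n\,k^{-1/2}.
\label{vbound}
\eeq
Squaring and integrating over momenta, we find
\beq
\|\partial_t^aQ(t,\bx)\Omega_\Lambda\|^2\le C\,\Lambda^{2a+2}\beta^{2n}
\qquad(n>2a+2).
\label{variance}
\eeq
In particular, with three or more partners $Q$ has finite fluctuations at a
point. Its powers are then defined without any subtraction, so no frame
dependent normal ordering will enter the Lagrangian.

Note also that the two point function differs from that of the usual vacuum
only at $k>\Lambda$, and by an amount which is polynomially bounded, uniformly
in $\Lambda$. After smearing with fixed Schwartz functions, the correlators in
$\Omega_\Lambda$ therefore approach the Lorentz invariant ones faster than any
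power of $1/\Lambda$.

\section{Local interaction}

Let $O(x)$ be a Hermitian scalar operator of the ordinary matter sector. Matter
has no partners, and starts out in its Lorentz invariant vacuum. We assume that
$\langle O\rangle=0$ and
\beq
\langle O(x)O(x')\rangle=\int\frac{d^4p}{(2\pi)^4}\,\theta(p^0)\,w(p^2)\,
e^{-ip(x-x')},\qquad 0\le w(s)\le Zs^\nu ,
\label{spectral}
\eeq
for some integer $\nu\ge0$, with $w(s)=0$ for $s<0$. This holds for
$O=\,:\!\phi^{\nu+2}\!:$, where $\phi$ is a free field of any mass $m$. For
example, $O=\,:\!\phi^2\!:$ has $w=(4\pi)^{-1}(1-4m^2/s)^{1/2}$ above
threshold.

Following Ref.~\cite{GV}, we represent the finite age of the vacuum by letting
the interaction act for a time $T$,
\beq
S_I=\lambda\int d^4x\;g(t/T)\,O(x)\,Q^r(x).
\label{SI}
\eeq
Here $T\ge1/\mu$, $r\ge1$, and $g$ is a real Schwartz function with
$\int g^2=1$ and $\int g\ne0$. It can be a Gaussian, as in \cite{GV}, or it can
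vanish before $\Sigma$.

Let $X=g(t/T)Q^r$. To lowest order, the probability of leaving the initial
state is
$\lambda^2\int d^4x\,d^4x'\,\langle O(x)O(x')\rangle\langle X(x)X(x')\rangle$,
which includes all final states. Dividing by the volume and by $T$, we have
\beq
\Gamma=\frac{\lambda^2}{T}\int\frac{d^4p}{(2\pi)^4}\,\theta(p^0)\,w(p^2)\,I(p),
\label{rate}
\eeq
where
\beq
I(p)=\int dt\,dt'\,d^3\bx\;e^{-ip^0(t-t')+i\bp\bx}\,
\langle X(t,\bx)X(t',0)\rangle
\label{I}
\eeq
is the power spectrum of $X$, a positive measure.

Since $w(p^2)\le Z(p^0)^{2\nu}$, Parseval's identity gives
\beq
\Gamma\le\frac{\lambda^2Z}{T}\int dt\,
\|\partial_t^\nu X(t,0)\,\Omega_\Lambda\|^2 .
\eeq
By Wick's theorem the integrand is a finite sum of products of $r$
contractions, and each contraction is bounded by (\ref{variance}) and the
Schwarz inequality. A derivative acting on $g$ gives a factor
$1/T\le\Lambda$. Finally, $\beta\le(1+\mu^2T/\Lambda)(1+|t|/T)$, and the powers
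of $|t|/T$ are integrable against $g$ and its derivatives. We conclude that
\beq
\Gamma\le C\lambda^2Z\,\Lambda^{2r+2\nu}
\left(1+\frac{\mu^2T}{\Lambda}\right)^{2nr}\qquad(n>2\nu+2).
\label{main}
\eeq

This is our basic result. In any one of the states $\Omega_\Lambda$ the rate is
finite for every $T$. Up to times $T\sim\Lambda/\mu^2$, it is bounded by the
dimensional estimate for a theory with momentum cutoff $\Lambda$, although the
action contains no cutoff. For instance, the point-like vertex
$\lambda:\!\phi^2\!:Q^2$ contains the standard process
$0\to\phi\phi\psi_0\psi_0$, with its usual amplitude for ghost momenta below
$\Lambda$. With $n=3$ and $\Lambda=\mu^2T$, the total rate is at most
$C\lambda^2\mu^8T^4$.

For $r=1$ we can do better. Take $\Lambda=\mu^2T$, and let
$Y(t)=g(t/T)\,v(k,t)$ with $k=|\bp|$. Then
$I(p)=|\int dt\,e^{-ip^0t}\,Y|^2$. Multiplication by $-p^2$ corresponds to the
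operator $\Box_k=\partial_t^2+k^2$, so by the Schwarz inequality
\beq
\int\frac{dp^0}{2\pi}\,|p^2|^\nu I(p)\le\|Y\|_2\,\|\Box_k^\nu Y\|_2 ,
\label{schwarz}
\eeq
where the norms are those of $L^2(dt)$.

For $k\ge\Lambda$, $Y$ is a sum of terms $e^{\mp ikt}$ times an envelope, on
which $\Box_k$ acts as $\partial_t^2\mp2ik\partial_t$. By (\ref{envelope}) each
derivative of the envelope costs $1/T$, and we have $k/T=\mu^2/\epsilon$ and
$1/T^2\le\mu^2$. For $k\le\Lambda$, $Y$ is a sum of terms
$e^{\mp i\omega_jt}g(t/T)$, and $\Box_k$ acts on $g$ as
$\partial_t^2\mp2i\omega_j\partial_t-m_j^2$, which costs at most $C\mu^2$. In
both cases
\beq
\|\Box_k^aY\|_2\le C\,(\mu^2/\epsilon)^a\,\epsilon^{n/2}\,(T/k)^{1/2}.
\eeq
Substituting in (\ref{schwarz}) and (\ref{rate}), we get
$\Gamma\le C\lambda^2Z\mu^{2\nu}\int dk\,k\,\epsilon^{n-\nu}$, that is,
\beq
\Gamma\le C\lambda^2Z\,\mu^{2\nu+2}\,(\mu T)^2\qquad(r=1,\quad n>\nu+2).
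\label{T2}
\eeq
The quadratic growth found in Ref.~\cite{GV} for non-local vertices is thus
achieved with a local one.

If $O$ belongs instead to a sector made entirely of ghosts, $\theta(p^0)$ is
replaced by $\theta(-p^0)$ in (\ref{spectral}). We have not used the sign of
$p^0$, so (\ref{main}) and (\ref{T2}) hold in that case too.

\section{Arbitrary initial state}

One may ask whether a better state would make the partners unnecessary, or
would reduce the growth in (\ref{T2}). To answer this, let $r=1$ and
$Q=\sum_jc_j\psi_j$, where now the $\psi_j$ are any finite set of free scalars,
with arbitrary distinct masses, signs $\sigma_j$ and real coefficients
$c_j\ne0$. Matter is in its vacuum, as before. The $\psi_j$ may be in any
spatially homogeneous state with a tempered two point function. The state need
not be pure or Gaussian, and it may depend on $T$.

The argument is of the kind used to bound the noise of linear amplifiers
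\cite{Caves}. Reversing $p$ in (\ref{I}) reverses the order of the two
operators. The difference $K(p)=I(p)-I(-p)$ is therefore fixed by the
commutator (\ref{comm}),
\beq
K(p)=T^2\sum_j\frac{\sigma_jc_j^2}{2\omega_j}
\left[\,|\hat g(T(p^0+\omega_j))|^2-|\hat g(T(p^0-\omega_j))|^2\right],
\label{K}
\eeq
where $\hat g(z)=\int d\xi\,g(\xi)e^{iz\xi}$ and
$\omega_j=(\bp^2+m_j^2)^{1/2}$. Both $I(p)$ and $I(-p)$ are positive, so
$I\ge K_+\equiv\max(K,0)$. Writing $k=|\bp|$ and $p^0=E=(k^2+s)^{1/2}$ in
(\ref{rate}), we find that in every such state
\beq
\Gamma\ge\frac{\lambda^2}{8\pi^3T}\int_0^\infty ds\,w(s)
\int_0^\infty\frac{k^2dk}{E}\,K_+ .
\label{lower}
\eeq

Consider first a ghost without partners, $Q=\psi_0$. As $k\to\infty$ at fixed
$s$ and $T$, we have $E-\omega_0\to0$ and
$k^2K/E\to T^2|\hat g(0)|^2/2>0$. The $k$ integral diverges, so $\Gamma=\infty$
unless $w$ vanishes almost everywhere. The divergence found in \cite{GV} for
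the Fock vacuum cannot be removed by any homogeneous state. Conversely,
partners are of no help in the Fock vacuum, where $I(p)$ is a sum of positive
terms, one of which is that of the single ghost. Both ingredients are needed.

Returning to the general case, set $k=\kappa T$ and let $T\to\infty$ at fixed
$s$ and $\kappa$. Then $T(E-\omega_j)\to(s-m_j^2)/2\kappa$, while
$T(E+\omega_j)\to\infty$. The integrand in (\ref{lower}) is non-negative, and
Fatou's lemma gives
\beq
\liminf_{T\to\infty}\frac{\Gamma}{T^2}\ge\frac{\lambda^2}{16\pi^3}
\int_0^\infty ds\,w(s)\int_0^\infty d\kappa
\left[-\sum_j\sigma_jc_j^2
\left|\hat g\!\left(\frac{s-m_j^2}{2\kappa}\right)\right|^2\right]_+ .
\label{liminf}
\eeq

Suppose that the mass of some ghost $\psi_i$ lies in the matter continuum, in
the sense that $w>0$ on an interval $(m_i^2,m_i^2+\delta)$. Choose $z_0>0$ so
that $|\hat g|^2\ge|\hat g(0)|^2/2$ on $[0,z_0]$, and consider the region where
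$s$ is in this interval and $z_0/2\le(s-m_i^2)/2\kappa\le z_0$. There
$\kappa\le\delta/z_0$. On decreasing $\delta$, the terms with $j\ne i$ become
uniformly small, while the term $j=i$ is at least $c_i^2|\hat g(0)|^2/2$. The
right hand side of (\ref{liminf}) is therefore strictly positive.

It follows that no choice of partners or of homogeneous state gives a rate
which grows more slowly than $T^2$. Together with (\ref{T2}), this determines
the optimal growth. For example, let the fields (\ref{L0}), with $n\ge3$, be
coupled to a massless scalar through $\lambda:\!\phi^2\!:Q$. Then at large $T$
the infimum of $\Gamma$ over homogeneous states lies between two positive
multiples of $\lambda^2\mu^4T^2$.

\section{Higher orders}

We now show that the boost divergence does not return at higher orders. Let
there be an ordinary sector and, if desired, a separate ghost sector, such as
the mirror copy of matter in Ref.~\cite{Sundrum}. We assume that within each
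sector the time ordered products of local operators exist as operator valued
distributions on a common invariant domain. This is true for Wick polynomials
of free fields after the usual renormalization \cite{EG}. The sectors
communicate through
\beq
S_I=\sum_a\int d^4x\;g_a(x)\,O_a(x)\,F_a(Q,\partial Q,\dots),
\label{general}
\eeq
where the sum is finite, each $O_a$ belongs to one sector only, the $F_a$ are
polynomials, and the $g_a$ are smooth and of compact support. Contracted tensor
indices are allowed. The initial state is the product of $\Omega_\Lambda$ with
a vector from the domain of each sector, and may contain particles.

Let $S_L$ be the term of order $L$ in the time ordered exponential of
(\ref{general}). The expectation value $\langle S_L^\dagger S_{L'}\rangle$ is a
sum of integrals, whose integrands are products of the $g_a$ with one
correlator from each sector and one correlator of the $F_a$. The two sector
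correlators depend on disjoint sets of points, so their product is a well
defined distribution. On the supports of the $g_a$ it has finite order, which
means that it can be integrated against any function with a certain finite
number of continuous derivatives. This number does not depend on $n$.

By Wick's theorem, the correlator of the $F_a$ is a polynomial in
$\langle Q(x)Q(x')\rangle$, its time ordered version, their complex conjugates
and their derivatives. From (\ref{vbound}) and dominated convergence,
$\langle Q(x)Q(x')\rangle$ has $b$ continuous derivatives in $(x,x')$ if
$n>b+2$. So does the commutator. Since the latter vanishes at spacelike
separation, all its derivatives up to order $b$ vanish at $t=t'$, including at
coincident points. Hence
\beq
\langle{\rm T}\,Q(x)Q(x')\rangle=\langle Q(x)Q(x')\rangle
-\theta(t'-t)\,[Q(x),Q(x')]
\eeq
also has $b$ continuous derivatives. Taking $b$ large enough, all the integrals
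exist.

Thus, for a given interaction, given initial vectors and any prescribed order,
there is an $n_0$ such that for $n\ge n_0$ all
$\langle S_L^\dagger S_{L'}\rangle$ up to that order are finite. The only
subtractions are the local, Lorentz invariant ones which define the time
ordered products within each sector. They involve the $\psi_j$ only through
$Q$.

This covers vacuum decay into the two sectors by exchange of $Q$, which is a
causal counterpart of the form factor model in Section III of Ref.~\cite{GV}.
It also covers the decay of an ordinary particle into a ghost and further
ordinary particles, which is the second divergence pointed out in
Ref.~\cite{Strumia}.

\section{Finite coupling}

Finally, we give an example where perturbation theory can be dispensed with.
Let $\phi$ be an ordinary free field of mass $m>0$, take $n\ge3$, and let
\beq
{\cal L}_I=-\lambda\,\phi\,F(Q),\qquad |F|\le F_0,\qquad |F'|\le F_1,
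\label{LF}
\eeq
with $F$ real and continuously differentiable. An example is
$F=M^2\sin^2(Q/M)$, whose leading term is the cubic vertex $\phi\,Q^2$. By
(\ref{vbound}), the one particle vector $Q(x)\Omega_\Lambda$ is normalizable
and depends continuously on $x$. Hence $Q(x)$ is self-adjoint and $F(Q(x))$ is
a bounded, strongly continuous operator function. In the Fock vacuum $Q(x)$
would not be an operator at all.

In the interaction picture,
\beq
H(t)=\lambda\int d^3\by\;\chi(t,\by)\,\phi(t,\by)\,F(Q(t,\by)),
\eeq
where $\chi$ is a measurable function with $|\chi|\le1$, which vanishes before
$\Sigma$ and outside a bounded spatial region of volume $V$. Our final bounds
will be uniform in $V$. The initial state $\Omega$ is the product of
$\Omega_\Lambda$ and the vacuum of $\phi$.

Let $N$ be the number of $\phi$ quanta, and let $B(\by)$ be bounded operators
acting on the $Q$ sector. Then, for any vector $\Psi$,
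\beq
\Big\|\int d^3\by\,\phi(t,\by)B(\by)\Psi\Big\|\le
\left(\frac2m\int d^3\by\,\|B(\by)\|^2\right)^{1/2}\|(N+1)^{1/2}\Psi\| .
\label{Nbound}
\eeq
To see this, write
$\phi(t,\by)=\int d^3\bz\,\eta(\by-\bz)[a_t(\bz)+a_t^\dagger(\bz)]$, where
$a_t(\bz)$ are canonical annihilation operators in position space and $\eta$ is
the kernel of $2^{-1/2}(m^2-\nabla^2)^{-1/4}$. This kernel is positive, with
integral $(2m)^{-1/2}$. Convolution with it therefore multiplies
$(\int\|B\|^2)^{1/2}$ by at most $(2m)^{-1/2}$. The annihilation term is then
bounded by the Schwarz inequality. The creation term obeys the same bound,
because symmetrization does not increase the norm.

Set $\gamma=|\lambda|F_0(2V/m)^{1/2}$. By (\ref{Nbound}), the $L$-th term of
the Dyson series, acting on a unit vector with $N_0$ quanta of $\phi$, has norm
at most
\beq
\frac{(\gamma t)^L}{L!}\left[\frac{(N_0+L)!}{N_0!}\right]^{1/2}
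\le2^{N_0/2}\,\frac{(\sqrt2\,\gamma t)^L}{\sqrt{L!}} .
\eeq
The series converges for all $\lambda$ and $t$, and it still converges when
multiplied by $\alpha^N$, for any $\alpha>1$. It therefore preserves the dense
domain on which all the operators $\alpha^N$ are defined. On this domain it is
isometric, because $H$ is symmetric, and the series for the reversed evolution
is its inverse. It thus defines a unitary evolution $U(t,t')$. We write
$U(t)=U(t,0)$.

The evolution is causal, by Bogoliubov's argument \cite{BS}. Denote by $U_P$
the evolution with $\chi$ restricted to a region $P$. If $P_1$ and $P_2$ are
disjoint and no point of $P_2$ is in the causal future of $P_1$, then
$U_{P_1\cup P_2}=U_{P_1}U_{P_2}$. This holds term by term, because any factors
that need to be reordered are spacelike separated. Now take a local operator
${\cal A}$ at time $t$, with causal past $P$. The rest of the interaction
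region up to time $t$ is spacelike to ${\cal A}$, so the Heisenberg operator is
${\cal A}_H=U_P^\dagger{\cal A}U_P$. If ${\cal A}'$ is spacelike to ${\cal A}$
and has causal past $P'$, then $P'\setminus P$ is also spacelike to ${\cal A}$,
and we may replace $P$ by $P\cup P'$. The same is true with the roles
exchanged. Both operators are then conjugated by the same unitary, so
$[{\cal A}_H,{\cal A}'_H]=0$.

We can now bound particle production. Let $a_\bk$ annihilate a $\phi$ quantum
of energy $E_k$, and let $\tilde B(t,\bk)$ be the unitary spatial Fourier
transform of $\chi F(Q)$. Commuting $a_\bk$ through the evolution, we have
\beq
a_\bk U(t)\Omega=-\frac{i\lambda}{\sqrt{2E_k}}\int_0^tdt'\,e^{iE_kt'}\,
U(t,t')\,\tilde B(t',\bk)\,U(t')\Omega .
\eeq
The Schwarz inequality in $t'$ and Parseval's identity in $\bk$ give
\beq
\int d^3\bk\,E_k\,\|a_\bk U(t)\Omega\|^2\le\frac{\lambda^2t}{2}
\int_0^tdt'\!\int d^3\by\,\|\chi F(Q)\,U(t')\Omega\|^2
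\le\frac12\lambda^2F_0^2t^2\,V .
\eeq
The energy of the produced particles per unit volume, and their mean production
rate, therefore satisfy
\beq
\rho_\phi(t)\le\frac12\lambda^2F_0^2\,t^2,\qquad
\frac{\langle N\rangle}{Vt}\le\frac{\lambda^2F_0^2}{2m}\,t ,
\label{exact}
\eeq
for all $\lambda$, $t$, $V$ and $\Lambda$. The growth of the rate is at most
linear here. This does not conflict with Section IV, which concerns the
unbounded function $F(Q)=Q$.

There is no exponential runaway of $Q$ either. The Weyl relations imply
$[F(Q(y)),Q(x)]=[Q(y),Q(x)]\,F'(Q(y))$, so for $x=(t,\bx)$
\beq
Q_H(x)-Q(x)=i\lambda\int_0^tdy^0\!\int d^3\by\;\chi(y)\,[Q(y),Q(x)]\;
U^\dagger(y^0)\,\phi(y)F'(Q(y))\,U(y^0).
\eeq
By causality we may restrict $\chi$ to the past light cone of $x$. Then
$V\le4\pi t^3/3$, and (\ref{exact}) gives
$\langle N\rangle\le C\lambda^2F_0^2t^5/m$. The commutator does not depend on
the state, so we may estimate it from (\ref{vbound}) with $\Lambda$ replaced by
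$\mu+\mu^2t$. This gives
$\int d^3\by\,|[Q(y),Q(x)]|^2\le C(\mu+\mu^2t)$. Using (\ref{Nbound}), we
arrive at
\beq
\|(Q_H(x)-Q(x))\Omega\|^2\le C\,\lambda^2F_1^2\,t^2\,\frac{\mu+\mu^2t}{m}
\left(1+\frac{\lambda^2F_0^2t^5}{m}\right),
\label{runaway}
\eeq
which grows only as a power of $t$, whatever the coupling and the volume.

\section{Discussion}

We have found that a finite vacuum decay rate in four dimensions requires
neither Lorentz violating dynamics nor non-locality. It is enough that the
ghost should have partners and that the high momentum modes should start out in
a suitable state. As in Ref.~\cite{GV}, Lorentz invariance is broken only by
the initial conditions. However, the theory is now causal, and its consistency
does not have to be assumed. The rate is bounded by (\ref{main}) and
(\ref{T2}), the $T^2$ law is optimal by (\ref{liminf}), and for the
interactions (\ref{LF}) the bounds (\ref{exact}) and (\ref{runaway}) hold
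non-perturbatively.

As an illustration, consider a coupling of gravitational strength,
$OQ^2/M_p^2$, where $O$ has dimension four. Then $\nu=r=2$, and for $n\ge7$
Eq.~(\ref{main}) gives
\beq
\Gamma\le C\,Z\,\frac{\Lambda^8}{M_p^4}\qquad(\mu^2T\le\Lambda).
\eeq
This has the form obtained in Refs.~\cite{Cline,Sundrum} from a Lorentz
violating cutoff, for which the gamma ray background requires $\Lambda$ to be
below the MeV range \cite{Cline}. Taking $\Lambda\sim1$~MeV and
$T\sim10^{10}$~yrs, we would need
\beq
\mu\lesssim(\Lambda/T)^{1/2}\sim5\cdot10^{-14}~{\rm eV}.
\eeq
A ghost light enough to serve as dark energy would then be screened by its
partners only on scales below $1/\mu$, which can be as short as a few thousand
kilometers. This is just an order of magnitude estimate. It ignores the
constant $C$, the expansion of the universe and the tail of the spectrum above
$\Lambda$. The scale $\mu$ is much lower here than in Ref.~\cite{GV}, because a
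local vertex with $r\ge2$ does not restrict the invariant mass of the decay
products to be of order $\mu$. On the other hand, $\mu$ is not a scale at which
Newton's law is modified.

Our results have two limitations. First, $\Omega_\Lambda$ differs from the Fock
vacuum by infinitely many quanta per unit volume, all with $k>\Lambda$. The
small fluctuations of $Q$ are paid for by large fluctuations in combinations of
the $\psi_j$ which do not appear in the interaction. Section IV shows that some
departure from the Fock vacuum is unavoidable, but we have not given a
mechanism which would prepare this particular state on $\Sigma$.

Second, it is essential that the $\psi_j$ interact only through $Q$. Gravitons
couple to the stress tensor, which is not a function of $Q$ alone, so our
bounds do not apply to minimal coupling to gravity. In particular, they leave
the conclusions of Ref.~\cite{Strumia} about four derivative gravity untouched.
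What they establish is that locality, Lorentz invariance and positivity of the
norm do not by themselves make ghosts catastrophic. Whether this remains true
once gravity is dynamical is an open question.

\end{document}
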